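# Steady-state diffusion approximations with reflection can be arbitrarily slow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Markovian queues with a uniformly Lipschitz drift, Gurvich proved that a uniform Lyapunov condition makes a diffusion model accurate to order $1/\sqrt n$ in steady state. He conjectured that this extends to single-server systems once reflection is built into the model. We show that it does not, and that no other power of $n$ can replace $1/\sqrt n$.

For each $\gamma>0$ we construct four-station networks with bounded jumps. Their common diffusion model is nondegenerate, satisfies the Lyapunov condition, and gives the limit of their steady states. The networks differ only in the empty state, and their jump moments agree in every state up to any prescribed order. Yet their scaled mean queue lengths differ by at least a multiple of $n^{-\gamma}$. Without abandonment, where the model is a positive recurrent reflecting Brownian motion, the same bound holds for a smooth test function.

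## 1. Introduction

A diffusion model replaces a continuous time Markov chain (CTMC) by a diffusion built from the first two moments of its jumps. Gurvich [12] showed how accurate this can be. Suppose that the chains, indexed by a scale parameter $n$, have bounded jumps and a uniformly Lipschitz drift, and that the models satisfy a uniform Lyapunov condition. Under mild further assumptions, the scaled chain $\widehat X^n$ and the model $\widehat Y$ satisfy
$$\mathbb E f(\widehat X^n(\infty))-\mathbb E f(\widehat Y(\infty))=O(1/\sqrt n).$$

The Lipschitz requirement excludes single-server queues, whose drift changes abruptly when a queue empties. Section 8 of [12] conjectures that the result survives if the reflection is made part of the model.

Later work supports this expectation. The rate $1/\sqrt n$ holds under state-space collapse in many-server queues [7], for single-server queues with abandonment [13], and for the reflected diffusion associated with join-the-shortest-queue [6]. For networks, steady states converge to those of semimartingale reflecting Brownian motions (SRBMs) [8, 11]. The derivative bounds that would give a rate are listed as open in [9], even for tandem queues.

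We prove that the general conjecture is false. The error can decay more slowly than any prescribed power of $n$. The failure cannot be repaired by state-dependent coefficients, other boundary terms, or corrections using finitely many higher moments, because our networks agree in all these data.

Here is the idea. Let two chains differ only in their jump rates $q$ and $q'$ out of the empty state. Their steady states $\nu,\nu'$ satisfy
$$\nu'(f)-\nu(f)=\nu'(0)\int_0^\infty (q'-q)P_tf\,dt,$$
where $P_t$ is the semigroup of the first chain. The first factor is the probability of being empty. The second measures how long the chain remembers the way in which it left the empty state. For $f$ in diffusion scale, we make these factors at least of order $n^{-1-\gamma}$ and $n^{1-\gamma}$.

Large simultaneous batches make the driving Brownian motion almost one-dimensional. When it moves down, reflection slides the state along the boundary. Our reflection matrix offers three stable ways of sliding, one into the origin and two away from it. The first makes the empty state likely. The chain rarely switches between the other two, so a choice made at the origin is remembered over many scales. The main task is to show that rare switches cannot cancel this memory. We do so with an invariant cone of signed measures.

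Several ingredients have precedents. Nonuniqueness in the Skorokhod problem is studied in [1, 2], and divergent linear fluid paths in [3, 4]. Servers with an unlimited backlog appear in [15]. The identity above is a generator comparison of the kind used in [5, 12]. Invariant cones, the time change of an Ornstein–Uhlenbeck process, and the coupling in Lemma 5.2 are classical devices.

*Notation.* We write $|x|=\sum_i|x_i|$, $e_i$ for the unit vectors, and $x^-$ for the negative part. The boundary is that of $\mathbb R^4_+$. Positive constants $c,C$ may change from line to line. In Sections 4 and 5 they are absolute unless an argument is displayed.

## 2. A sequence of CTMCs

There are four single-server stations. Stations 1, 2, 3 are in tandem, and jobs served at station 4 leave directly. Stations 3 and 4 also have unlimited backlogs, from which they release jobs whenever their own queues are empty.

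Fix integers $K\ge4$ and $n\ge100$, and put
$$w=(5,2,1,2)',\qquad b=(5,0,0,1)',\qquad \mu=(6,9,11,3)'.$$
We treat two cases together.

- **Case 1 (abandonment):** $\theta=1/n$ and $\varepsilon=0$.
- **Case 2 (spare capacity):** $\theta=0$ and $\varepsilon=1/\sqrt n$.

A *restart measure* is a finitely supported measure $q$ on $\mathbb Z_+^4\setminus\{0\}$ with $\sum_yq(y)|y|^2\le1/4$. Write $\bar q=\sum_y yq(y)$. The queue-length chain $X=X^n_q$ has the following transitions. Time is slowed by a factor $n$ relative to [12], which does not affect steady states.

- *Batches:* $x\to x+Kw$ at rate $1/K$.
- *Single arrivals:* $x\to x+e_i$ at rate $1-\varepsilon b_i-\bar q_i1\{x=0\}$.
- *Services:* if $x_j>0$, then at rate $\mu_j$ the state moves by $e_2-e_1$, $e_3-e_2$, $-e_3$, $-e_4$ for $j=1,2,3,4$, respectively.
- *Releases:* if $x_3=0$, then $x\to x+e_1$ at rate 66 and $x\to x+e_4$ at rate 11. If $x_4=0$, then $x\to x+e_2$ at rate 9.
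- *Abandonment:* $x\to x-e_i$ at rate $\theta x_i$.
- *Restarts:* $0\to y$ at rate $q(y)$.

The chain is irreducible and nonexplosive. Denote its generator by $G$ and its semigroup by $P_t$. For every $q$ and every state, the drift is
$$F^n(x)=-\theta x-\varepsilon b+\sum_j\mu_jR_j1\{x_j=0\},\qquad
R=\begin{pmatrix}1&0&6&0\\-1&1&0&3\\0&-1&1&0\\0&0&1&1\end{pmatrix},\tag{1}$$
where $R_j$ is the $j$th column of $R$. Off the boundary, the covariance rate is $\Sigma+O(\varepsilon+\theta|x|)$, where $\Sigma=Kww'+\Sigma_0$ and
$$\Sigma_0=I+6(e_2-e_1)(e_2-e_1)'+9(e_3-e_2)(e_3-e_2)'+11e_3e_3'+3e_4e_4'.$$
We put $\widehat X^n_q(t)=X^n_q(nt)/\sqrt n$.

## 3. A diffusion model

The diffusion model is the process in $\mathbb R_+^4$ given by
$$\widehat Y(t)=y-\int_0^t\big(n\theta\,\widehat Y(u)+\sqrt n\,\varepsilon b\big)du+\sqrt\Sigma\,B(t)+RL(t).\tag{DM}$$
Here $B$ is a standard Brownian motion. Each $L_j$ is continuous and nondecreasing, starts at zero, and increases only when $\widehat Y_j=0$. The model depends on neither $n$ nor $q$. By (1), it captures the reflection exactly.

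Each principal submatrix of $R$ maps the corresponding part of $(1,2,3,1)'$ to a positive vector, so $R$ is completely-$\mathcal S$. SRBMs with this reflection matrix and nondegenerate covariance therefore exist, are unique in law, and are Feller and strong Markov [14]. In Case 2, $\widehat Y$ is such an SRBM. In Case 1, $e^t\widehat Y(t)$ is a driftless SRBM run at the clock $(e^{2t}-1)/2$.

Let $\mathcal A$ be the differential operator of (DM) in the interior. With reflection, the Lyapunov condition of [12] asks for a $C^2$ function $V\ge1$, tending to infinity, such that
$$\mathcal AV\le-cV+C1\{|z|\le C\},\qquad R_j'\nabla V\le0\ \text{ on }\{z_j=0\}.\tag{UL}$$

**Theorem 3.1 (The model is valid).** *In both cases (UL) holds, and (DM) has a unique stationary distribution $\pi$, which has full support. The chains are positive recurrent. If the restart measures $q^n$ have a common finite support, then $\widehat X^n_{q^n}(\infty)\Rightarrow\pi$ and the means converge.*

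Given restart measures $q_0,q_1$, put $q_p=(1-p)q_0+pq_1$ and $\widehat X^n_p=\widehat X^n_{q_p}$ for $p\in[0,1]$. We say that they *match to order $k$* if $q_0(g)=q_1(g)$ for every polynomial $g$ of degree at most $k$. All the chains $X_p^n$ then have the same jump moments up to order $k$, in every state.

**Theorem 3.2 (Mean queue lengths).** *Consider Case 1. For every $\gamma>0$ there is a $K$ with the following property. For every $k\ge2$ there are restart measures $q_0,q_1$ matching to order $k$, and constants $c>0$ and $n_0$, such that*
$$\mathbb Ef(\widehat X^n_{p'}(\infty))-\mathbb Ef(\widehat X^n_p(\infty))\ge c\,(p'-p)\,n^{-\gamma},\qquad n\ge n_0,\quad 0\le p<p'\le1,\tag{2}$$
*where $f(z)=z_4$.*

**Theorem 3.3 (No abandonment).** *In Case 2 the same statement holds with a smooth, compactly supported function $f$ that does not depend on $n$, $p$ or $p'$.*

Subtracting the errors for two values of $p$ gives the following.

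**Corollary 3.4.** *In either theorem, let $a^n$ be any sequence of numbers. Then $\mathbb Ef(\widehat X^n_p(\infty))-a^n=o(n^{-\gamma})$ for at most one $p\in[0,1]$.*

Taking $a^n=\pi(f)$ and $\gamma<1/2$ disproves the conjecture. The corollary applies equally to any approximation computed from the jump moments of order at most $k$.

**Remark 3.1 (On the size of the error).** In Case 1 the unscaled queue lengths are of order $\sqrt n$. A change in one state moves a mean by at least order $n^{1/2-\gamma}$, whereas the conjecture predicts $O(1)$. In Case 2, stationarity and (1) give $\mu_j\mathbb P\{X_j=0\}=\varepsilon(R^{-1}b)_j$, with $R^{-1}b=(2,\frac12,\frac12,\frac12)'$. This is conventional heavy traffic, and (2) is a lower bound of order $(1-\rho)^{2\gamma}$, where $1-\rho$ is the probability that a given queue is empty.

## 4. The diffusion near the origin

Put $\delta=K^{-1/2}$. Dropping the drift and dividing by $\sqrt K$ leads to the SRBM
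$$Z(t)=x+wW(t)+\delta N(t)+RL(t),\tag{3}$$
where $W$ is a standard real Brownian motion and $N$ is an independent Brownian motion with covariance $\Sigma_0$. This process obeys Brownian scaling. Write
$$M(t)=\max_{u\le t}(-W(u)),\qquad N^*(t)=\max_{u\le t}|N(u)|.$$

Call $(z,l)$ a *solution* for a right-continuous input $\xi$ with left limits if $z=\xi+Rl\ge0$, $l$ is continuous and nondecreasing, $l(0)=0$, and $\int z_j\,dl_j=0$ for each $j$.

**Lemma 4.1.** *(a) Every solution satisfies $|l(t)|\le C\sup_{u\le t}|\xi(u)^-|$.*

*(b) Let $J$ be $\{2,3\}$, $\{3,4\}$ or $\{1,2,4\}$. Set $l_j=0$ for $j\notin J$ and constrain only the coordinates in $J$. This problem has a unique solution, the $J$-solution, which is Lipschitz in $\xi$ for the uniform norm.*

*Proof.* The one-dimensional reflection formula gives
$$l_j(t)=\sup_{u\le t}\Big(\xi_j(u)+\sum_{i\ne j}R_{ji}l_i(u)\Big)^-.\tag{4}$$
For (a), discard the positive entries of $R$ and bound $l_1,l_4,l_2,l_3$ in that order. For (b), solve (4) in the order $(2,3)$, $(3,4)$ or $(1,4,2)$. ∎

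A solution agrees with the $J$-solution until a coordinate outside $J$ first vanishes. Part (a) also gives
$$\mathbb E_x\sup_{u\le t}|Z(u)|^2\le C(|x|^2+t).\tag{5}$$

### 4.1. Two ways out

We use three linear functions, with the following values.

| | $w$ | $R_1$ | $R_2$ | $R_3$ | $R_4$ |
|---|---|---|---|---|---|
| $H(z)=z_1-5z_3$ | 0 | 1 | 5 | 1 | 0 |
| $D(z)=2z_4-z_2-2z_3$ | 0 | 1 | 1 | 0 | −1 |
| $S(z)=z_2-2z_3$ | 0 | −1 | 3 | −2 | 3 |

Since $S<0$ forces $z_3>0$, the last row shows that if $L_1$ is constant on $[u,t]$, then
$$S(Z(t))^-\le S(Z(u))^-+C\delta N^*(t).\tag{6}$$
Define
$$\varphi_A=\min(H,D),\qquad \varphi_B=\min(H,-D-S^-).$$
If $\varphi_A(z)>0$, then $z_1,z_4>0$. If $\varphi_B(z)>0$, then $z_1,z_2>0$, because $z_2=0$ gives $-D-S^-=-2z_4$.

**Lemma 4.2 (Persistence).** *Let $\varphi$ be $\varphi_A$ or $\varphi_B$, with $\varphi(x)>0$. Up to the first time that $\varphi(Z)=0$,*
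$$\varphi(Z(t))\ge\varphi(x)+(M(t)-|x|)^+-C_0\delta N^*(t).\tag{7}$$
*If $|x|\ge\delta^5$ and $\varphi(x)\ge\Lambda\delta|x|$ with $\Lambda\ge1$, this time exceeds 1 except with probability $C(\Lambda^{-1/2}+\delta\log(1/\delta))$.*

*Proof.* Since $Z_3\ge0$ when $W$ attains its minimum, $L_3\ge(M-|x|)^+-\delta N^*$. Hence, at all times,
$$H(Z(t))\ge H(x)+(M(t)-|x|)^+-C\delta N^*(t).\tag{8}$$
If $\varphi=\varphi_A$, then $L_1=L_4=0$. Nonnegativity of $Z_2$ gives the same lower bound for $L_2$ as for $L_3$, and the table bounds $D$.

If $\varphi=\varphi_B$, then $L_1=L_2=0$, so $L_3\le M+\delta N^*$ by (4). Nonnegativity of $Z_4$ gives $L_4\ge(M-|x|)^+-2\delta N^*$. The table and (6) then bound $-D-S^-$. This proves (7).

Except with probability $C\Lambda^{-1/2}$, we have
$$C_0N^*(\Lambda|x|^2)<\Lambda|x|\quad\text{and}\quad M(\Lambda|x|^2)>2|x|.$$
By (7), a first zero at time $t\le1$ then requires $t\ge\delta^{10}$ and $M(t)\le2C_0\delta N^*(t)$. By scaling and independence, this has probability at most $C\delta$ on each dyadic time interval. There are $O(\log(1/\delta))$ such intervals. ∎

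**Lemma 4.3 (Choosing a way out).** *For each $\Lambda\ge1$ there is $c(\Lambda)>0$ such that, for all small $\delta$ and all $|x|\le1$, with probability at least $c(\Lambda)$,*
$$|Z(3)|\ge1\quad\text{and}\quad\max(\varphi_A,\varphi_B)(Z(3))\ge\Lambda\delta|Z(3)|.$$

*Proof.* Let $\zeta\le1/4$ be a small absolute constant. Require that, on $[0,2]$, $|N|\le1$ and $W$ stays within $\zeta$ of the path going linearly from 0 to $-10$ on $[0,1]$ and back to 0 on $[1,2]$. This has a positive probability independent of $\delta$.

By (8), $H(Z)\ge1$ on $[0.8,2]$, so $L_1$ is constant there. By (4) and the monotonicity of $L_2$, we have $L_3(1)>L_3(0.8)$. Thus $Z_3=0$, and hence $S(Z)\ge0$, at some time in $[0.8,1]$. Now (6) gives $S(Z(2))^-\le C\delta$.

Lemma 4.1(a), applied from time 1, gives $|L(2)-L(1)|\le C(\zeta+\delta)$. Every coordinate of $Z(2)$ is therefore at least 9. Also $|Z(2)|\le C$.

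On $[2,3]$, require that $|W-W(2)|\le1$ and that $N(t)-N(2)$ stays within 1 of $\pm\Lambda'(t-2)e_4$. Choose the sign to be that of $D(Z(2))$, with either choice at zero. The conditional probability is at least $c(\Lambda')>0$. For small $\delta$ the boundary is not hit, and at time 3,
$$H\ge\tfrac12,\qquad |D|\ge(2\Lambda'-2)\delta,\qquad S^-\le C\delta,\qquad 1\le|Z|\le C.$$
Take $\Lambda'$ large in terms of $\Lambda$. ∎

Define the disjoint, relatively open sets
$$A=\{\varphi_A>\delta^{1/4},\ |z|<\delta^{-1/4}\},\qquad B=\{\varphi_B>\delta^{1/4},\ |z|<\delta^{-1/4}\}.$$
Put $v_A=(13,0,0,1)'$ and $v_B=(1,1,0,0)'$, so that $\varphi_A(v_A)=2$ and $\varphi_B(v_B)=1$.

**Proposition 4.4.** *Let $\bar Z=Z(1)/\sqrt{1+\lambda^2}$. The following hold as $\delta\to0$, uniformly over $\lambda\in[\delta^4,2\delta^2]$ and the stated starting points.*

*(a) If $|x|\le\lambda\delta^{-1/4}$, then $\mathbb P_x\{\bar Z\in A\cup B\}\to1$.*

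*(b) If $x\in\lambda\overline A$, then $\mathbb P_x\{\bar Z\in A\}\to1$ and $\mathbb E_x\bar Z_4\to3\sqrt{2/\pi}$. If $x\in\lambda\overline B$, the same holds with $B$ and $2\sqrt{2/\pi}$.*

*(c) Let $Z,Z'$ solve (3) with the same $(W,N)$, both starting in $\lambda\overline A$ or both in $\lambda\overline B$. With probability tending to one, $\sup_{t\le1}|Z(t)-Z'(t)|<\delta^{3/2}$ and neither process hits the boundary during $[1-\delta^{1/2},1]$.*

*Proof.* We start with (b) and (c). A point $x\in\lambda\overline A$ satisfies $|x|\le2\delta^{7/4}$ and the hypotheses of Lemma 4.2 with $\Lambda=\delta^{-1/2}$. With probability tending to one, $Z$ is therefore the $\{2,3\}$-solution on $[0,1]$.

For the input $wW$, that solution is $w(W+M)+Mv_A$, with $l=(0,2M,3M,0)'$. Lemma 4.1(b) gives, on $[0,1]$,
$$|Z-w(W+M)-Mv_A|\le C(|x|+\delta N^*(1)),\qquad |Z-Z'|\le C|x-x'|.$$
For $B$, use the $\{3,4\}$-solution $w(W+M)+Mv_B$, with $l=(0,0,M,M)'$. Almost surely $M(1)>0$ and $W(1)+M(1)>0$, and $\mathbb EM(1)=\sqrt{2/\pi}$. Parts (b) and (c) follow, with (5) providing uniform integrability.

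For (a), fix $\Lambda\ge1$ and integers $J\ge1$, $Q\ge4$. Put $r_j=Q^{j-J-1}$ and $T_j=3(r_1^2+\dots+r_j^2)$, so that $T_J\le4Q^{-2}$. For small $\delta$ we have $|x|\le r_0$, and (5) gives $\mathbb P\{|Z(T_{j-1})|>r_j\}\le C/Q$.

Apply Lemma 4.3, rescaled by $r_j$, on each interval $[T_{j-1},T_j]$. Except with probability $(1-c(\Lambda))^J+CJ/Q$, there is a first $j$ such that $|Z(T_j)|\ge r_j$ and $\varphi(Z(T_j))\ge\Lambda\delta|Z(T_j)|$, where $\varphi$ is $\varphi_A$ or $\varphi_B$. By (5), $|Z(T_j)|\le Q^{-1/2}$ except with probability $CQ^{-1/2}$.

Restart at $T_j$ and apply Lemma 4.2. By (7), $\varphi(Z(1))>2\delta^{1/4}$ outside a further event of probability $C\Lambda^{-1/2}+CQ^{-1/2}+o(1)$. By (5), $|Z(1)|<\delta^{-1/4}$ with probability tending to one. Let $\delta\to0$, and then let $Q,J,\Lambda\to\infty$ in that order. ∎

### 4.2. A way in

Let $\mathcal I$ be the cone $\{z:z_1+z_2+z_4<z_3/50\}$.

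**Lemma 4.5.** *Fix $\kappa\in(0,1)$. For all small $\delta$ and all $x\in\overline{\mathcal I}$ with $x_3=1$, the process $Z$ visits $\mathcal I\cap\{z_3<\kappa\}$ by time 100 with probability at least $3/4$.*

*Proof.* Consider the $\{1,2,4\}$-solution $(z,l)$ for the input $x+wW$. By (4),
$$l_1=(5M-x_1)^+,\qquad l_4=(2M-x_4)^+,\qquad l_2=\max_{0\le y\le M}g(y)^+,$$
where $g(y)=2y+(5y-x_1)^+-3(2y-x_4)^+-x_2$.

Put $d=3x_4-x_1-x_2\in[-\frac1{50},\frac3{50}]$. Then $g(y)=y+d$ for $y\ge1/50$, and $g(y)\le7/50$ for smaller $y$. Let $\tau$ be the first time that $M=y_*:=(1-d-\kappa/2)/2$. Since $y_*\in[0.22,0.51]$, we have $l_2(\tau)=y_*+d$. Consequently $z(\tau)=(\kappa/2)e_3$, and $z_3\ge\kappa/2$ on $[0,\tau]$.

Moreover $\mathbb P\{\tau\le100\}>0.9$. On this event, adding $\delta N$ to the input moves the solution by at most $C\delta N^*(100)$ on $[0,\tau]$. When this is below $\kappa/1000$, the third coordinate stays positive, the perturbed solution is $Z$, and $Z(\tau)$ lies in the required set. ∎

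## 5. Memory in the Markov chain

Define a clock and a spatial scale by
$$s(t)=\int_0^te^{2\theta u}du,\qquad \sigma(t)=e^{-\theta t}\sqrt{Ks(t)}.$$
Thus $\sigma(t)^2=Kn(1-e^{-2t/n})/2$ in Case 1 and $\sigma(t)^2=Kt$ in Case 2. Given a horizon $t$, define $t_v$ by $s(t_v)=vs(t)$, and put
$$Z^t(v)=\frac{e^{\theta t_v}X(t_v)}{\sqrt{Ks(t)}},\qquad 0\le v\le1.$$
In particular, $Z^t(1)=X(t)/\sigma(t)$. The next two lemmas are proved in the Appendix.

**Lemma 5.1.** *(a) $\mathbb E|Z^t(1)|^2\le C(1+|Z^t(0)|^2+\varepsilon^2\sigma(t)^2)$.*

*(b) Fix $K$. Take any sequence of values of $n,q,t$ and initial states such that $n\to\infty$, $\sigma(t)\to\infty$, $\varepsilon\sigma(t)/K\to\beta_0<\infty$ and $Z^t(0)\to x$. Then $Z^t$ converges weakly to the SRBM (3) with the additional drift $-\beta_0b$. Two such sequences, differing in their initial states, can be coupled so that every joint limit point uses the same $(W,N)$ in both components.*

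**Lemma 5.2.** *Let $\tau_\partial$ be the hitting time of the boundary. Copies of $X$ started at $x,x'$ can be coupled so that*
$$\mathbb P\{X(t)\ne X'(t)\}\le C|x-x'|/\sqrt t+\mathbb P_x\{\tau_\partial\le t\}+\mathbb P_{x'}\{\tau_\partial\le t\}.$$

Put $A_t=\sigma(t)A$, $B_t=\sigma(t)B$ and $V_t(x)=1+|x|/\sigma(t)$. For a signed measure $m$, let $\|m\|_t=\sum_x|m(x)|V_t(x)$.

Call $(t,t')$ a *step* if $K^2\le s(t')/s(t)\le K^4$. For a step, put $\Delta=t'-t$ and $\lambda=(s(t')/s(t)-1)^{-1/2}\in[\delta^4,2\delta^2]$. Direct calculation gives
$$Z^\Delta(0)=\lambda\frac{X(0)}{\sigma(t)},\qquad \frac{X(\Delta)}{\sigma(t')}=\frac{Z^\Delta(1)}{\sqrt{1+\lambda^2}}.\tag{9}$$
Given $r_*\ge2$, say that $t$ is *in range* if $\sigma(t)\ge r_*$ and $\varepsilon\sigma(t)\le1/r_*$. For a step with both ends in range, Lemma 5.1(a) gives
$$P_\Delta V_{t'}^2(x)\le C_1(1+\lambda|x|/\sigma(t))^2.\tag{10}$$

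**Lemma 5.3 (One step).** *For each $\eta>0$ and all sufficiently large $K$ there is an $r_*$ such that the following hold for all $n$, all $q$, and every step with both ends in range.*

*(a) If $|x|\le\delta^{-1/4}\sigma(t)$, then $P_\Delta(x,A_{t'}\cup B_{t'})\ge1-\eta$.*

*(b) If $x\in A_t$, then $P_\Delta(x,A_{t'})\ge1-\eta$, and $\mathbb E_xX_4(\Delta)/\sigma(t')$ is within $\eta$ of $3\sqrt{2/\pi}$. The same holds for $B$ with $2\sqrt{2/\pi}$.*

*(c) If $x,x'$ are both in $A_t$ or both in $B_t$, then $P_\Delta(x,\cdot)$ and $P_\Delta(x',\cdot)$ are within $\eta$ in total variation.*

*Proof.* Fix a large $K$ and suppose that there are counterexamples with $r_*\to\infty$. Then $n\to\infty$. Pass to a subsequence along which $\lambda$ and the scaled initial states converge. Lemma 5.1(b) applies with $\beta_0=0$. Proposition 4.4, together with (9) and (10), rules out a failure of (a) or (b).

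For (c), put $h=\delta^{1/2}$ and use the coupling of Lemma 5.1(b) until the time $t_{1-h}$ defined for the horizon $\Delta$. Since $e^{2\theta t_v}\ge ve^{2\theta\Delta}$, Proposition 4.4(c) puts the copies within $2\delta^{3/2}\sigma(\Delta)$ of each other with high probability. The remaining time is at least $h\delta^2\sigma(\Delta)^2$.

Now apply Lemma 5.2. Its first term is at most $C\delta^{1/4}$, and its boundary terms are small by Proposition 4.4(c). For large $K$ the total is below $\eta$, a contradiction. ∎

Fix $\gamma\in(0,1/2)$ and a sufficiently small absolute constant $\eta$. Take $K$ so large that Lemma 5.3 applies, $\delta^{1/4}\le\eta$ and $K^{4\gamma}\ge2$. Fix an integer $r\ge r_*$.

For $k\ge2$, define
$$c_j=\prod_{\substack{0\le i\le k\\ i\ne j}}\frac{2^i}{2^i-2^j},\qquad
m_*=\sum_{j=0}^kc_j\big(\mathbf d_{2^jrv_A}-\mathbf d_{2^jrv_B}\big),$$
where $\mathbf d_x$ is the unit mass at $x$. The $c_j$ are the Lagrange weights that extrapolate from $1,2,\dots,2^k$ to 0. Hence $\sum_jc_j=1$, and $m_*$ annihilates all polynomials of degree at most $k$. Also $|c_j|\le4\prod_{i=1}^j(2^i-1)^{-1}$, so $\sum_j2^j|c_j|\le C$ uniformly in $k$.

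For large $n$, define $t_0,t_1$ by $\sigma(t_0)=r$ and $s(t_1)=K^4s(t_0)$. Both converge to positive limits as $n\to\infty$. Put $m_t=m_*P_{t-t_0}$.

Call a signed measure $m$ of total mass zero *polarized at time $t$, with amplitude $a>0$,* if
$$m=a(\alpha-\beta)+\widetilde m,\qquad \|\widetilde m\|_t\le\eta^{1/4}a,$$
where $\alpha,\beta$ are probability measures satisfying
$$\alpha(A_t),\beta(B_t)\ge1-\eta,\qquad \alpha(V_t^2),\beta(V_t^2)\le4C_1,\qquad \alpha(x_4)-\beta(x_4)\ge\tfrac34\sigma(t).$$
Such a measure satisfies
$$a/2\le m(A_t)\le\|m\|_t\le Ca,\qquad m(x_4)\ge a\sigma(t)/2.\tag{11}$$

**Proposition 5.4 (Memory).** *For all large $n$, all $q$, and every $t\ge t_1$ in range, $m_t$ is polarized at time $t$ with amplitude at least $(s(t_0)/s(t))^\gamma$. If $t'$ is also in range and $s(t')\ge K^4s(t)$, then*
$$\|m_t\|_t\le C\,(s(t')/s(t))^\gamma\,\|m_{t'}\|_{t'}.\tag{12}$$

*Proof.* Consider consecutive steps $(t,t')$ and $(t',t'')$ in range, with kernels $P$ and $P'$. Put
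$$\alpha=P'(\lfloor\sigma(t')\rfloor v_A,\cdot),\qquad \beta=P'(\lfloor\sigma(t')\rfloor v_B,\cdot),\qquad \chi(x)=P(x,A_{t'}).$$
By Lemma 5.3(b) and (10), $\alpha$ and $\beta$ meet the requirements of the definition at time $t''$. We claim that
$$\|PP'(x,\cdot)-\chi(x)\alpha-(1-\chi(x))\beta\|_{t''}\le C\sqrt\eta\,V_t(x).\tag{13}$$

The left side is at most $Pg(x)$, where $g(y)$ is $\|P'(y,\cdot)-\alpha\|_{t''}$ on $A_{t'}$ and $\|P'(y,\cdot)-\beta\|_{t''}$ elsewhere. By (10), $g\le CV_{t'}$ everywhere. By Lemma 5.3(c) and Cauchy–Schwarz, $g\le C\sqrt\eta$ on $A_{t'}\cup B_{t'}$.

If $|x|\le\delta^{-1/4}\sigma(t)$, then Lemma 5.3(a), (10) and Cauchy–Schwarz give $Pg(x)\le C\sqrt\eta$. For larger $x$, (10) gives
$$Pg(x)\le C(1+\lambda|x|/\sigma(t))\le C\eta V_t(x).$$
This proves (13). For any $m$ of total mass zero, it follows that
$$mPP'=m(\chi)(\alpha-\beta)+\widetilde m',\qquad \|\widetilde m'\|_{t''}\le C\sqrt\eta\,\|m\|_t.\tag{14}$$

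Suppose that $m$ is polarized at time $t$ with amplitude $a$. Lemma 5.3(b) gives $m(\chi)\ge a(1-4\eta-\eta^{1/4})\ge a/2$. By (11) and (14), $mPP'$ is polarized at time $t''$ with amplitude at least $a/2$, provided that $\eta$ is small.

To start the induction, take $m=m_*$ and $t=t_0$, so that $\|m_*\|_{t_0}\le C$. Each point $y=2^jrv_A$ either lies in $A_{t_0}$ or has $V_{t_0}(y)\ge1/\eta$. In both cases $1-\chi(y)\le\eta V_{t_0}(y)$. Similarly, $\chi\le\eta V_{t_0}$ at the points $2^jrv_B$. Thus $m_*(\chi)\ge1-C\eta\ge1/2$, and $m_*PP'$ is polarized with amplitude at least $1/2$.

Finally, an interval over which $s$ grows by a factor $\Gamma\ge K^4$ can be cut into $2j$ steps of equal ratio, with $j=\lfloor\log\Gamma/(4\log K)\rfloor$. Since $2^{-j}\ge\Gamma^{-\gamma}$, both assertions follow by induction and (11). ∎

## 6. Proofs of Theorems 3.1–3.3

From now on, constants may depend on $K$, $k$, $\gamma$ and a common finite support of the restart measures. They never depend on $n$. Write $\nu$ for the stationary distribution of the unscaled chain. The next lemma is proved in the Appendix.

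**Lemma 6.1.** *In both cases (UL) holds, $X$ is positive recurrent, and $\nu(|x|^2)\le Cn$. In Case 2, (DM) has a unique stationary distribution, and there is a set $\mathcal K=\{|x|\le C\sqrt n\}$ whose hitting time satisfies $\mathbb E_x\tau_{\mathcal K}\le C\sqrt n\,|x|$.*

**Proof of Theorem 3.1.** In Case 1, the time change and Brownian scaling show that $\widehat Y(t)$ has the law of $\sqrt{K(1-e^{-2t})/2}\,Z(1)$, where $Z(0)\to0$ as $t\to\infty$. By the Feller property, $\widehat Y(t)$ converges in law to a limit that does not depend on $y$. So in both cases there is a unique stationary distribution $\pi$.

In both cases, $\widehat Y(1)$ is a multiple of an SRBM at a fixed time. With positive probability, the input of that SRBM stays close to the segment joining its initial state to any given point of the orthant. Lemma 4.1(a) makes the reflection term small on this event. Hence
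$$\mathbb P_y\{\widehat Y(1)\in O\}>0\quad\text{for every $y$ and every nonempty relatively open $O$},\tag{15}$$
and $\pi$ has full support.

By Lemma 6.1, the scaled steady states are tight and uniformly integrable. Lemma 5.1(b), with horizons proportional to $n$, shows that each limit point is stationary for (DM). It therefore equals $\pi$. ∎

It suffices to prove Theorems 3.2 and 3.3 with $2\gamma$ in place of $\gamma$, for $\gamma\in(0,1/2)$. Choose $K$ as in Section 5, and large enough for Lemma 4.5 with $\kappa=2^{-1/\gamma}$.

Let $q_0=\omega m_*^-$ and $q_1=\omega m_*^+$, with $\omega>0$ small enough that both are restart measures. They match to order $k$, and $q_{p'}-q_p=(p'-p)\omega m_*$. This choice is not circular, because Proposition 5.4 is uniform in $q$. Let $\nu_p$ correspond to $q_p$.

**Lemma 6.2 (The empty state).** *For all large $n$ and all $p$, $\nu_p(0)\ge cn^{-1-\gamma}$.*

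*Proof.* There is an $r'\ge1$ with the following property. For large $n$, from any $x\in\mathcal I$ with $r'\le x_3\le\sqrt n/r'$, the chain visits $\{y\in\mathcal I:y_3<\kappa x_3\}$ within time $100x_3^2$ with probability at least $1/2$.

Indeed, choose the horizon $t$ by $Ks(t)=100x_3^2$. Then $t\le100x_3^2$ and $\sigma(t)^2\ge\min(50x_3^2,Kn/4)$. Along counterexamples with $r'\to\infty$, Lemma 5.1(b) would apply with $\beta_0=0$ and contradict Lemma 4.5, rescaled by $1/10$. Here we use that $\mathcal I$ is a relatively open cone and $e^{-\theta t_v}\le1$.

By Theorem 3.1, $\nu_p\{x\in\mathcal I:x_3<\sqrt n/r'\}\ge c$. From this set, at most $1+\gamma\log_2\sqrt n$ successive contractions lead to the finite set $\mathcal I\cap\{x_3<r'\}$. They all succeed with probability at least $n^{-\gamma}/2$, and their total duration is then at most $Cn$.

From this finite set, with probability at least $c$, services empty the network within one time unit and it stays empty for another. The stationary chain thus spends an expected time at least $cn^{-\gamma}$ at 0 during $[0,Cn+2]$. ∎

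Fix $p<p'$, and let $G,P_t$ correspond to $q_p$. The two generators differ only at 0, so for bounded $g$,
$$\nu_{p'}(Gg)=-(p'-p)\,\omega\,\nu_{p'}(0)\,m_*(g).$$
Take $g=P_th$, integrate over $[0,T]$, and let $T\to\infty$. This gives
$$\nu_{p'}(h)-\nu_p(h)=(p'-p)\,\omega\,\nu_{p'}(0)\,\mathcal G(h),\qquad \mathcal G(h):=\int_{t_0}^\infty m_t(h)\,dt.\tag{16}$$
In Case 1 the identity also holds for $h(x)=x_4$. To see this, truncate $h$ at fixed $T$, and then use Lemmas 5.1(a) and 6.1 for uniform integrability as $T\to\infty$.

**Proof of Theorem 3.2.** In Case 1 every $t\ge t_0$ is in range. Lemma 5.1(a) gives $|m_t(x_4)|\le C$ on $[t_0,t_1]$. By Proposition 5.4 and (11), $m_t(x_4)\ge0$ for all $t\ge t_1$, and $m_t(x_4)\ge cn^{1/2-\gamma}$ on $[n,2n]$.

Thus $\mathcal G(x_4)\ge cn^{3/2-\gamma}$ for large $n$. Lemma 6.2 and (16) yield
$$\nu_{p'}(x_4)-\nu_p(x_4)\ge c(p'-p)n^{1/2-2\gamma}.$$
Divide by $\sqrt n$. ∎

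In Case 2, Proposition 5.4 applies only up to a small multiple of $n$. Later times are controlled through the Poisson equation.

**Lemma 6.3.** *In Case 2, for large $n$ and $|h|\le1$, the equation $Gu=\nu(h)-h$ has a solution with $|u(x)|\le Cn(1+|x|/\sqrt n)$.*

*Proof.* Take $u(x)=\mathbb E_x\int_0^{\tau_0}(h-\nu(h))(X(t))\,dt$, where $\tau_0$ is the hitting time of 0. This solves the equation and has $u(0)=0$. Let $\Omega$ be its oscillation on the finite set $\mathcal K$. By Lemma 6.1, $u(x)$ is within $C\sqrt n|x|$ of the interval $[\min_{\mathcal K}u,\max_{\mathcal K}u]$. It remains to show that $\Omega\le Cn$.

Run two copies from $x,x'\in\mathcal K$ independently for time $n$. By Lemma 5.1(b), compactness and (15), both end within $\zeta\sqrt n$ of $\sqrt n(1,1,1,1)'$ with probability at least $c(\zeta)$.

From there, use Lemma 5.2 for time $\zeta n$. Doob's inequality bounds its boundary terms, so the coupling fails with probability at most $C\sqrt\zeta$. Fix $\zeta$ so that this is at most $1/2$. The copies then agree at time $(1+\zeta)n$ with probability at least $c$.

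Dynkin's formula and Lemma 5.1(a) now give $u(x)-u(x')\le Cn+(1-c)\Omega$. Hence $\Omega\le Cn$. ∎

**Proof of Theorem 3.3.** Put $T=\xi n$, with $\xi>0$ so small that $3T$ is in range, and put $T_0=T/K^4$. By Proposition 5.4 and (11),
$$a_n:=\inf_{T\le t\le3T}\|m_t\|_t\ge cn^{-\gamma}.$$
By (12), $\|m_t\|_t\le C(T/t)^\gamma a_n$ for $t\in[t_1,T_0]$.

For $|h|\le1$, let $u$ be as in Lemma 6.3. Dynkin's formula and ergodicity give
$$\mathcal G(h)=\int_{t_0}^{T_0}m_t(h)\,dt+m_{T_0}(u).$$
Since $\sigma(T_0)\le\sqrt n$, we conclude that, for all bounded $h$,
$$|\mathcal G(h)|\le C_2\,na_n\|h\|_\infty.\tag{17}$$

Choose a continuous, compactly supported $\widehat g$ with $0\le\widehat g(z)\le z_4$ on the orthant and $\widehat g(z)=z_4$ for $|z|\le32C_1$. Put $g(x)=\widehat g(x/\sqrt n)$. For $t\in[T,3T]$, let $a$ be the amplitude of $m_t$. The second-moment bound in the definition of polarization gives
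$$m_t(g)\ge\frac{a\sigma(t)}{\sqrt n}\Big(\frac34-\frac18-\eta^{1/4}\Big)\ge ca_n.$$
Thus the function $h_n=P_Tg-P_{2T}g$ satisfies
$$\mathcal G(h_n)=\int_{t_0+T}^{t_0+2T}m_t(g)\,dt\ge c_2\,na_n.\tag{18}$$

Let $\widehat h(y)=\mathbb E_y\widehat g(\widehat Y(\xi))-\mathbb E_y\widehat g(\widehat Y(2\xi))$. This function is continuous. Lemma 5.1(b) gives $h_n(x)-\widehat h(x/\sqrt n)\to0$, uniformly in $p$ and over bounded values of $x/\sqrt n$.

By Lemma 4.1(a), the displacements of $\widehat X^n$ and $\widehat Y$ over a fixed time are bounded in $L^2$, uniformly in the initial state. Therefore $\widehat h$ vanishes at infinity, and the convergence is uniform over all $x$.

Choose a smooth, compactly supported $f$ within $c_2/(4C_2)$ of $\widehat h$ on the orthant. By (17) and (18), for large $n$,
$$\mathcal G\big(f(\cdot/\sqrt n)\big)\ge c_2\,na_n/2\ge cn^{1-\gamma}.$$
Lemma 6.2 and (16) give (2) with exponent $2\gamma$. ∎

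## 7. Concluding remarks

Without reflection, a uniform Lyapunov condition and interior regularity control the approximation error. With reflection, the corners can determine the rate, and the Lyapunov condition does not control them. A general positive theorem must therefore restrict the reflection and covariance data. Three questions are not settled here.

*Narrower classes of networks.* Our matrix has positive off-diagonal entries, created by the releases. The examples say nothing against the rate $1/\sqrt n$ for generalized Jackson networks. We also do not know whether three stations suffice for a counterexample.

*The exact rate.* We prove lower bounds, and $K$ grows as $\gamma$ decreases. We do not identify the exponent for a fixed $K$.

*State-independent primitives.* Our networks differ in how they leave the empty state. It would be interesting to obtain the same effect by changing only an arrival or service distribution.

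## Appendix

**Proof of Lemma 5.1.** Construct $X$ using Poisson clocks for batches, single arrivals and services, at rates $1/K$, 1 and $\mu_j$. A service tick is void at an empty station. An arrival tick is voided with probability $\varepsilon b_i+\bar q_i1\{X=0\}$.

Split the martingale part of $X$ as $\mathcal M^0+\mathcal M^1$, where $\mathcal M^0$ is the compensated sum of the jumps these clocks would make if no tick were void. Then $\mathcal M^0$ is a Lévy process with covariance $\Sigma$. The predictable quadratic variation of $\mathcal M^1$ has rate at most
$$C\Big(\sum_j1\{X_j=0\}+\theta|X|+\varepsilon\Big).$$
Put
$$\widehat{\mathcal M}^i(v)=\frac{\int_0^{t_v}e^{\theta u}\,d\mathcal M^i(u)}{\sqrt{Ks(t)}},\qquad
\widehat L_j(v)=\frac{\mu_j\int_0^{t_v}e^{\theta u}1\{X_j(u)=0\}\,du}{\sqrt{Ks(t)}}.$$
By (1), $(Z^t,\widehat L)$ is a solution for the input
$$Z^t(0)+\widehat{\mathcal M}^0(v)+\widehat{\mathcal M}^1(v)-vb\,\varepsilon\sigma(t)/K.$$

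Let $\Xi=\sup_v|Z^t(v)|$. It has a finite second moment, by comparison with the arrivals and releases. Abandonment contributes at most $C\Xi(e^{\theta t}-1)/\sqrt{Ks(t)}$ to the quadratic variation of $\widehat{\mathcal M}^1$. This is at most $C\Xi\min(1,1/\sigma(t))$, because $(e^{\theta t}-1)^2\le2\theta s(t)$. Lemma 4.1(a) and Doob's inequality give
$$\mathbb E\Xi^2+\mathbb E|\widehat L(1)|^2\le C\big(1+|Z^t(0)|^2+\varepsilon^2\sigma(t)^2+\mathbb E\Xi\big),$$
which proves (a).

For (b), the expected quadratic variation of $\widehat{\mathcal M}^1$ is at most
$$C\,\mathbb E\big(|\widehat L(1)|+\Xi\big)/\sigma(t)+C\varepsilon\longrightarrow0.$$
The process $\widehat{\mathcal M}^0$ has independent increments, covariance $v(ww'+\delta^2\Sigma_0)$, and jumps of size $O(K/\sigma(t))$. Its batch part and its remaining part converge jointly to $wW$ and $\delta N$.

We now use Williams's invariance principle [16, Theorem 4.1 and Proposition 4.2]. For a completely-$\mathcal S$ matrix, it states that solutions whose inputs converge to a nondegenerate Brownian motion with drift are $C$-tight, and that their limit points are solutions. If the centered inputs are uniformly integrable martingales for filtrations to which the solutions are adapted, the limit is the SRBM. These conditions hold here. For two copies, use the same $\mathcal M^0$. ∎

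**Proof of Lemma 5.2.** While both copies are off the boundary, let them share batches and services. At station $i$, use independent single arrivals until $X_i=X_i'$, and shared arrivals afterwards. Share abandonments at rate $\theta\min(X_i,X_i')$, and give the remaining abandonments to the longer queue.

Each $|X_i-X_i'|$ is then dominated by a symmetric simple random walk of total rate at least one, absorbed at zero. By the reflection principle, this walk survives to time $t$ with probability at most $C|x_i-x_i'|/\sqrt t$. Sum over $i$. ∎

**Proof of Lemma 6.1.** *Case 1.* We have $G|x|\le C-\theta|x|$, so $X$ is positive recurrent. Letting $t\to\infty$ in Lemma 5.1(a) bounds $\nu(|x|^2)$.

For (UL), put $d=(3,2,1,1)'$. For each proper subset $J$ of $\{1,2,3,4\}$, define the linear function
$$g_J(z)=\frac{|J|+1}{40}\sum_iz_i-\sum_{i\in J}d_iz_i.$$
If $j\in J$, then $g_J(R_j)\le-1/5$. If $j\notin J$ and $z_j=0$, then $g_J(z)^+\le\frac34g_{J\cup\{j\}}(z)^+$ when $|J|\le2$, and $g_J(z)\le0$ when $|J|=3$.

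Take $V=1+\sum_J(g_J^+)^\ell$ with $\ell\ge3$. On the face $z_j=0$, away from the origin, the maximum $g(z)=\max_Jg_J(z)>0$ is attained by a set containing $j$. Thus
$$R_j'\nabla V\le\ell g^{\ell-1}\big(-\tfrac15+C(\tfrac34)^{\ell-1}\big)\le0$$
for large $\ell$. Since $V$ is comparable to $1+|z|^\ell$ and $\mathcal AV=-\ell(V-1)+O(|z|^{\ell-2})$, (UL) follows.

*Case 2.* Consider any solution $(z,l)$ for the input $x-bt$. It is Lipschitz by Lemma 4.1(a). At almost every time, $z_j=0$ implies $\dot z_j=0$, and $z_j>0$ implies $\dot l_j=0$. In particular, $\dot l_3\le\dot l_2$. The coordinates vanish in turn:

1. If $z_1>0$, then $\dot l_1=\dot l_2=\dot l_3=0$ and $\dot z_1=-5$. So $z_1=0$ from some time on, and then $\dot l_1=5-6\dot l_3$.
2. After that, $z_4>0$ implies $\dot l_3\le\dot l_2\le\dot l_1$. Hence $\dot l_3\le5/7$ and $\dot z_4\le-2/7$. So eventually $z_4=0$ and $\dot l_4=1-\dot l_3$.
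3. After that, $z_2>0$ implies $\dot l_2=\dot l_3=0$ and $\dot z_2=-2$. So eventually $z_2=0$.
4. Finally, $z_3>0$ implies $\dot l_2=2$ and $\dot z_3=-2$.

Every fluid path is thus attracted to the origin. Under this condition, Dupuis and Williams [10] prove that the SRBM has a unique stationary distribution. They also construct a function $U$, homogeneous of degree one, that is positive and $C^2$ on the orthant away from 0 and satisfies there
$$-b'\nabla U\le-c,\qquad R_j'\nabla U\le-c\ \text{ on }\{z_j=0\}.$$
For small $\zeta>0$, the function $V=\exp(\zeta(1+U^3)^{1/3})$ satisfies (UL).

Taylor's formula and (1) give
$$GU\le-c\varepsilon+\frac C{1+|x|},\qquad G(U^3)\le-c\varepsilon U^2+C(1+U).$$
The first inequality gives positive recurrence and the bound on $\mathbb E_x\tau_{\mathcal K}$. The second implies $G(U^3)\le-c\varepsilon U^2/2+C\sqrt n$, and hence $\nu(U^2)\le Cn$. ∎
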